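\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\blue{\textcolor{blue}}
\def\asc{\mathsf{asc}}
\def\des{\mathsf{des}}
\def\Ascbot{\mathsf{Ascbot}}
\def\Desbot{\mathsf{Desbot}}
\def\first{\mathsf{first}}
\def\last{\mathsf{last}}
\def\sn{\mathrm{sn}}
\def\cn{\mathrm{cn}}
\def\dn{\mathrm{dn}}
\def\J{\mathcal{J}}
\def\AI{\mathcal{A}^{\mathrm{I}}}

\begin{document}

\begin{center}
{\Large\bf A short bijection between Jacobi permutations\\ and Andr\'e permutations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip0.1in
\noindent{\bf Abstract.}
Viennot's Jacobi permutations and the Andr\'e I permutations of Foata and Sch\"utzenberger are two models for the Euler numbers. Settling a conjecture of Henke, Hoffman, Stephens, Yuan and Zhuang in a stronger form, Lin, Wen and Yan recently found a bijection between the two models that sends ascent bottoms to descent bottoms and the last letter to the first letter. We give a short, self-contained proof of their theorem. Our bijection is defined on words by four rules, the essential one being an exchange of two words of odd length. The proof needs no trees and no prior enumeration of either family.

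\section{Introduction}

The \blue{\em Jacobi elliptic functions} $\sn$, $\cn$, $\dn$ of modulus $\alpha$ solve the system
$$
\sn'=\cn\cdot\dn,\qquad \cn'=-\sn\cdot\dn,\qquad \dn'=-\alpha^2\,\sn\cdot\cn
$$
with initial values $0,1,1$. Viennot~\cite{Vie80} described their Taylor coefficients by means of a family of permutations, which he named after Jacobi. The number of such permutations of length $n$ is the \blue{\em Euler number} $E_n$, the coefficient of $x^n/n!$ in $\sec x+\tan x$. The same numbers count the Andr\'e permutations of Foata and Sch\"utzenberger~\cite{FS73}. The purpose of this paper is to give a simple proof of a theorem of Lin, Wen and Yan~\cite{LWY26} that links the two families.

We first recall the definitions. Throughout, $S$ is a finite set of positive integers, and a permutation of $S$ is a word using each element of $S$ exactly once. We write $|\pi|$ for the length of $\pi$ and $\epsilon$ for the empty word. Both families contain all words of length at most one. A longer permutation $\pi=u\,m\,v$ with smallest letter $m$ is
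\begin{itemize}
\item a \blue{\em Jacobi permutation} if $u$ and $v$ are Jacobi permutations and $|v|$ is even;
\item an \blue{\em Andr\'e I permutation} if $u$ and $v$ are Andr\'e I permutations and the largest letter of $\pi$ lies in $v$.
\end{itemize}
The permutations of $S$ of these two kinds form the sets $\J_S$ and $\AI_S$, written $\J_n$ and $\AI_n$ for $S=\{1,\ldots,n\}$. Thus $\J_3=\{321,132\}$ and $\AI_3=\{123,213\}$.

Let $\first(\pi)$ and $\last(\pi)$ be the first and last letters of $\pi=\pi_1\cdots\pi_n$, both taken to be $0$ if $\pi=\epsilon$. The sets of \blue{\em ascent bottoms} and \blue{\em descent bottoms} of $\pi$ are
$$
\Ascbot(\pi)=\{\pi_i\mid \pi_i<\pi_{i+1}\}\quad\text{and}\quad
\Desbot(\pi)=\{\pi_{i+1}\mid \pi_i>\pi_{i+1}\},
$$
where $1\le i<n$. Their sizes are denoted by $\asc(\pi)$ and $\des(\pi)$.

Henke, Hoffman, Stephens, Yuan and Zhuang~\cite[Sec.~2]{HHSSY25} showed that $\asc$ and $\last$ on $\J_n$, taken one at a time, are distributed like $\des$ and $\first$ on $\AI_n$. They predicted that the joint distributions also agree.

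\begin{conjecture}[{\cite[Conjecture~9.5]{HHSSY25}}]\label{con}
For $n\ge1$, the pair $(\asc,\last)$ on $\J_n$ is equidistributed with the pair $(\des,\first)$ on $\AI_n$.
\end{conjecture}

Lin, Wen and Yan established the following set-valued refinement of Conjecture~\ref{con}, in which $q^A$ stands for $\prod_{i\in A}q_i$. This is the result that we reprove.

\begin{theorem}[{\cite[Theorem~1.4]{LWY26}}]\label{thm-main}
For every $S$ there is a bijection $\Omega\colon\J_S\to\AI_S$ satisfying
\begin{equation}\label{eq-main}
(\Ascbot,\last)\,\pi=(\Desbot,\first)\,\Omega(\pi)\qquad\text{for all }\pi\in\J_S.
\end{equation}
In particular,
$$
\sum_{\pi\in\J_n}q^{\Ascbot(\pi)}t^{\last(\pi)}=\sum_{\sigma\in\AI_n}q^{\Desbot(\sigma)}t^{\first(\sigma)}.
$$
\end{theorem}

The only earlier proof that we know of is in~\cite[Sec.~3]{LWY26}. It encodes both families by increasing binary trees and carries the largest label across the root by a sequence of surgeries of two kinds, keeping count of the odd right chains along the way. Injectivity is proved by a separate recovery algorithm based on four invariants. Surjectivity is deduced from the known equality $|\J_S|=|\AI_S|$.

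We replace all of these steps by a product $*$ on words, governed by the exchange rule
$$
v*\bigl(m\,(u*c)\bigr)=u\,m\,(v*c).
$$
Since the rule only swaps the roles of $u$ and $v$, one short induction shows that $*$ is bijective and controls both statistics. The resulting map $\Omega$ differs from the one in~\cite{LWY26}, as the example in Sec.~\ref{Sec:3} shows.

Some of our ingredients come from earlier work. The factorization into blocks appears in~\cite[Sec.~2.3]{HHSSY25}. The plan of moving the largest letter across the smallest one and then recursing on both sides is from~\cite{LWY26}. So is the transfer of the block containing the largest letter, which is the first of the two surgeries there. Finally, iterating our exchange rule produces a cyclic shift. Fu~\cite{Fu26} used a closely related shift of subtrees, along the path to the largest label, for a different problem on strict binary trees.

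{\bf Plan of the paper.} Sec.~\ref{Sec:2} introduces two ways, $\oplus$ and $*$, of adding a block to a Jacobi permutation. In Sec.~\ref{Sec:3} we combine them to obtain $\Omega$ and prove Theorem~\ref{thm-main}.

\section{The construction of the products $\oplus$ and $*$}
\label{Sec:2}

In this section we build the two products from which $\Omega$ is made. We will repeatedly use the following observation. If $m$ is the smallest letter of a permutation $w\,m\,v$ and $v\neq\epsilon$, then
\begin{equation}\label{eq-split}
\begin{aligned}
\Ascbot(w\,m\,v)&=\Ascbot(w)\cup\Ascbot(v)\cup\{m\},\\
\Desbot(v\,m\,w)&=\Desbot(w)\cup\Desbot(v)\cup\{m\}.
\end{aligned}
\end{equation}
For $v=\epsilon$, both formulas hold with $\{m\}$ omitted.

\begin{definition}[Blocks]
A \blue{block} is a nonempty Jacobi permutation that begins with its smallest letter. For $S\ne\emptyset$, let $\mathcal P_S$ be the set of pairs $(v,b)$ such that $v$ is a Jacobi permutation, $b$ is a block containing $\max S$, and $vb$ is a permutation of $S$.
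\end{definition}

In other words, the blocks are the words $m\,w$ in which $w$ is a Jacobi permutation of even length whose letters exceed $m$. In particular, every block has odd length.

A permutation $u\,m\,w$ with smallest letter $m$ is Jacobi exactly when $u$ is Jacobi and $m\,w$ is a block. By induction on the length, the Jacobi permutations are therefore exactly the concatenations of disjoint blocks in decreasing order of their first letters. This factorization is unique, because the last block has to start at the smallest letter. For $(v,b)\in\mathcal P_S$, let \blue{$v\oplus b$} be the Jacobi permutation obtained by inserting $b$ at its proper place among the blocks of $v$. For instance, $6132$ has blocks $6$ and $132$, so $6132\oplus475=6\,475\,132$.

\begin{lemma}\label{lem-plus}
For $S\neq\emptyset$, the map $(v,b)\mapsto v\oplus b$ is a bijection from $\mathcal P_S$ to $\J_S$, and
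$$
\Ascbot(v\oplus b)=\Ascbot(v)\cup\Ascbot(b).
$$
\end{lemma}

\begin{proof}
The inverse map takes out the block containing $\max S$. Consecutive blocks meet in a descent, so every ascent lies inside a block.
\end{proof}

The last letter of $v\oplus b$ need not be that of $v$. The second product corrects this when the total length is even. In that case $|v|$ is odd, so $v\ne\epsilon$.

\begin{lemma}\label{lem-star}
For every nonempty $S$ of even size, there is a bijection $(v,b)\mapsto v*b$ from $\mathcal P_S$ to $\J_S$ such that
\begin{equation}\label{eq-star}
\Ascbot(v*b)=\Ascbot(v)\cup\Ascbot(b)\quad\text{and}\quad\last(v*b)=\last(v).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|S|$. Put $m=\min S$ and $M=\max S$, and divide the pairs $(v,b)\in\mathcal P_S$ according to the location of $m$. For $|S|=2$, all the sets in Case~2 are empty, so Case~1 starts the induction.
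\begin{itemize}
\item {\bf Case 1: $m$ lies in $v$.} Set
\begin{equation}\label{rule1}
v*b=v\oplus b.
\end{equation}
These are exactly the pairs for which $b$ is not the last block of $v\oplus b$. Hence, by Lemma~\ref{lem-plus}, they satisfy~\eqref{eq-star} and are mapped bijectively onto the permutations in $\J_S$ in which $M$ precedes $m$.

\item {\bf Case 2: $m$ lies in $b$.} These are the pairs $(v,m\,w)$, where $v$ is a Jacobi permutation of odd length and $w$ is a Jacobi permutation of even length containing $M$. We must match them with the permutations in $\J_S$ in which $M$ follows $m$. As $|S|$ is even, those are the words $u\,m\,w'$, where $u$ is a Jacobi permutation of odd length and $w'$ is a Jacobi permutation of even length containing $M$.

Apply the induction hypothesis to $w$ and to $w'$. It shows that the two sets are listed without repetition by
$$
\bigl(v,\;m\,(u*c)\bigr)\qquad\text{and}\qquad u\,m\,(v*c),
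$$
respectively. In both lists, $(u,v,c)$ runs over all triples in which $u$ and $v$ are Jacobi permutations of odd length, $c$ is a block containing $M$, and $uvc$ is a permutation of $S\setminus\{m\}$. So the rule
\begin{equation}\label{rule2}
v*\bigl(m\,(u*c)\bigr)=u\,m\,(v*c)
\end{equation}
defines a bijection between the two sets. By~\eqref{eq-split} and induction, both sides of the first identity in~\eqref{eq-star} equal
$$
\Ascbot(u)\cup\Ascbot(v)\cup\Ascbot(c)\cup\{m\},
$$
and $\last(v*b)=\last(v*c)=\last(v)$.\qedhere
\end{itemize}
\end{proof}

For example, take $S=\{1,2,3,4\}$. Rule~\eqref{rule1} gives $321*4=4321$, $132*4=4132$ and $1*243=2431$. Rule~\eqref{rule2} gives the other two elements of $\J_4$:
\begin{align*}
2*143&=2*\bigl(1\,(3*4)\bigr)=3\,1\,(2*4)=3142,\\
3*142&=3*\bigl(1\,(2*4)\bigr)=2\,1\,(3*4)=2143.
\end{align*}

\section{The bijection $\Omega$ and proof of Theorem~\ref{thm-main}}
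\label{Sec:3}

We now define $\Omega$. The idea is to detach a block from one side of the smallest letter using $*$, and to attach it to the other side using $\oplus$.

\medskip
{\bf The map $\Omega$.} For $|S|\le1$, let $\Omega$ be the identity. For $|S|\ge2$, put $m=\min S$ and $M=\max S$, and let $\pi\in\J_S$. If $M$ precedes $m$, write $\pi=w\,m\,v$. If $M$ follows $m$, then the word to the right of $m$ is a nonempty Jacobi permutation of even length, so Lemma~\ref{lem-star} gives a unique expression $\pi=u\,m\,(v*b)$. Define recursively
\begin{align}
\Omega(w\,m\,v)&=\Omega(v)\,m\,\Omega(w)&&\text{if $M$ precedes $m$},\label{rule3}\\
\Omega\bigl(u\,m\,(v*b)\bigr)&=\Omega(v)\,m\,\Omega(u\oplus b)&&\text{if $M$ follows $m$}.\label{rule4}
\end{align}

For example, let $\pi=71624853\in\J_8$. Rules~\eqref{rule1} and~\eqref{rule2} give $5*8=85$, $6*485=5486$ and $3*25486=624853$. Hence
$$
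\Omega(\pi)=31\,\Omega(725486)=3162\,\Omega(7485)=316254\,\Omega(87)=31625478,
$$
and both sides of~\eqref{eq-main} equal $(\{1,2,4\},3)$. The bijection of~\cite{LWY26} sends this $\pi$ to $31526478$ instead.

\begin{proof}[{\bf Proof of Theorem~\ref{thm-main}}]
We use induction on $|S|$, the case $|S|\le1$ being trivial. For $|S|\ge2$, let $\mathcal R$ be the set of pairs $(v,w)$ of Jacobi permutations such that $vw$ is a permutation of $S\setminus\{m\}$ and $M$ lies in $w$. By induction and the definition of Andr\'e I permutations,
$$
(v,w)\longmapsto\sigma=\Omega(v)\,m\,\Omega(w)
$$
is a bijection from $\mathcal R$ to $\AI_S$. Induction and~\eqref{eq-split} give $\Desbot(\sigma)=\Ascbot(w\,m\,v)$. Moreover $\first(\sigma)=\last(w\,m\,v)$, since both equal $m$ if $v=\epsilon$ and $\last(v)$ otherwise.

Rules~\eqref{rule3} and~\eqref{rule4} express $\Omega$ as a map $\pi\mapsto(v,w)$ followed by this bijection. It therefore suffices to show that $\pi\mapsto(v,w)$ is a bijection from $\J_S$ to $\mathcal R$ with
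\begin{equation}\label{eq-goal}
(\Ascbot,\last)\,\pi=(\Ascbot,\last)(w\,m\,v).
\end{equation}
\begin{itemize}
\item {\bf Case 1: $M$ precedes $m$.} Here $\pi=w\,m\,v$, so~\eqref{eq-goal} holds. By the definition of Jacobi permutations, these $\pi$ correspond bijectively to the pairs in $\mathcal R$ with $|v|$ even.

\item {\bf Case 2: $M$ follows $m$.} Here $\pi=u\,m\,(v*b)$ and $w=u\oplus b$. By Lemma~\ref{lem-star}, these $\pi$ correspond bijectively to the triples $(u,v,b)$ in which $u$ and $v$ are Jacobi permutations, $|v|$ is odd, $b$ is a block containing $M$, and $uvb$ is a permutation of $S\setminus\{m\}$. By Lemma~\ref{lem-plus}, the triples correspond bijectively to the pairs $(v,w)\in\mathcal R$ with $|v|$ odd. Since $v\neq\epsilon$, the two lemmas and~\eqref{eq-split} show that both sides of~\eqref{eq-goal} equal
$$
\bigl(\Ascbot(u)\cup\Ascbot(v)\cup\Ascbot(b)\cup\{m\},\ \last(v)\bigr).
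$$
\end{itemize}
Together, the two cases produce every pair in $\mathcal R$ exactly once. Thus $\Omega$ is a bijection satisfying~\eqref{eq-main}, and summing over $\J_n$ gives the generating function identity.
\end{proof}

\end{document}
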